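\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\V}{\mathscr{V}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\title{Realizing cones as support varieties of local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

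\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $k$ be an algebraically closed field and $V\subseteq k^c$ a closed cone. We prove that
\[ V\times k^3 \]
is the cohomological support variety of a local ring defined by $c+3$ equations. Thus, up to a linear factor, every cone is the support variety of a ring. If $V\neq 0$ and a larger linear factor is allowed, then the ring can be taken to be Artinian Gorenstein, or an Artinian almost complete intersection. It can also be taken to be the coordinate ring of a smooth projectively normal curve of codimension $c+2$, and this codimension cannot be lowered in general.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(Q,\n)$ be a regular local ring with algebraically closed residue field $k$, and let $A=Q/\fa$, where $\fa\subseteq\n^2$. The support variety of a finitely generated $A$-module $M$ is
\[
 \V_A(M)=\{\,\overline h\in\fa/\n\fa : \projdim_{Q/(h)}(M)=\infty\,\}\cup\{0\}.
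\]
For complete intersection rings this variety goes back to L. L. Avramov \cite{Av89} and to Avramov and R.-O. Buchweitz \cite{AB00}. It governs the growth of Ext-modules. For example, D. Ghosh and T. J. Puthenpurakal \cite[Section~6]{GP16} used support varieties to show that $\cx_A(M,N/I^nN)$ is independent of $n$ for large $n$. Over a complete intersection, P. A. Bergh \cite{Be07} and Avramov and S. B. Iyengar \cite{AI07} proved that every closed cone is the variety of some module.

D. A. Jorgensen \cite{Jo02} showed that $\V_A(M)$ is a well-defined closed cone for an arbitrary ring $A$; see also J. Pollitz \cite{Po21}. In this generality the ring has a variety of its own,
\[ \V(A):=\V_A(A). \]
By a theorem of Pollitz \cite{Po19}, it is zero if and only if $A$ is a complete intersection. So $\V(A)$ is the first new object one meets on leaving the setting of \cite{GP16}. The realization problem for rings, studied in \cite{Po21,BGP24,BGP25}, is the following.
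\begin{center}
 ($\dagger$)\hfill Which cones are of the form $\V(A)$ for a local ring $A$?\hfill\;
\end{center}

The earlier answers concern special classes of rings. Pollitz \cite{Po21} proved that $\V(A)$ is a linear subspace if the codepth $\projdim_Q(A)$ is at most three. B. Briggs, E. Grifo and Pollitz bounded the dimension of $\V(A)$ in \cite{BGP24}. In \cite{BGP25} they proved that $\V(A)$ is a linear subspace or a union of two hyperplanes when $\fa$ is generated by at most five monomials. M. Gintz \cite{Gi26} found monomial examples which are not unions of linear subspaces.

In this article we answer ($\dagger$) up to a linear factor of dimension three. For every closed cone $V\subseteq k^c$, we prove that
\begin{center}
 ($\dagger\dagger$)\hfill there is a local ring $A$, defined by $c+3$ equations, with $\V(A)=V\times k^3$.\hfill\;
\end{center}
In other words, every closed cone which is stable under translation by a three-dimensional subspace is the variety of a ring. If $V\neq0$ and a larger linear factor is allowed, then $A$ can be chosen in any one of the following classes:
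\begin{itemize}
 \item Artinian Gorenstein rings;
 \item Artinian almost complete intersections;
 \item coordinate rings of smooth projectively normal curves of codimension $c+2$.
\end{itemize}
For general $V$, the codimension $c+2$ is optimal, and $k^3$ cannot be replaced by $k$. We do not know whether $k^2$ suffices, and we do not classify the varieties $\V(A)$ which have no linear factor of dimension three.

The proofs begin with a module over a complete intersection whose variety is $V$. We turn it into a ring by classical constructions: the three-generated ideals of W. Bruns \cite{Br76}, trivial extensions, linkage, and Bourbaki sequences as in \cite{HK87}. Each construction introduces new equations, and the main task is to show that they contribute exactly a linear factor.

Section~\ref{sec:twisted} describes the complex by which we test finiteness of projective dimension. We prove ($\dagger\dagger$) in Section~\ref{sec:three}. Artinian rings are treated in Section~\ref{sec:artinian}, and curves in Section~\ref{sec:geometric}. Section~\ref{sec:lower} contains the lower bounds.

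\section{Twisted Koszul homology}\label{sec:twisted}

In this section we fix the notation and collect the facts used later. Throughout, $k$ is an algebraically closed field of any characteristic, and $c\geqslant1$.

Let $P=k[X_1,\ldots,X_e]$ be a polynomial ring whose variables have positive degrees. Set $\n=(X_1,\ldots,X_e)$ and $Q=P_\n$. If $\fa\subseteq\n^2$ is a homogeneous ideal, then $\V(P/\fa)$ means the variety of the local ring $Q/\fa Q$. All $P$-modules are graded and finitely generated.

\begin{para}\label{para:twisted}
Let $M$ be a $P$-module, and let $h\in\n^2$ be a nonzero element, not necessarily homogeneous, with $hM=0$. Write $h=\sum a_iX_i$. Let $\Lambda$ be the exterior algebra over $k$ on $\xi_1,\ldots,\xi_e$. Denote by $\varepsilon_i$ the left multiplication by $\xi_i$, and by $\iota_i$ the corresponding contraction. The operator
\[
 d_h=\sum_{i=1}^e\left(X_i\otimes\iota_i+a_i\otimes\varepsilon_i\right)
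\]
on $M_\n\otimes_k\Lambda$ satisfies $d_h^2=h=0$. We denote its homology by $H(h;M)$.

Tensor Tate's resolution \cite{Ta57} of $k$ over $Q/(h)$ with $M_\n$. In degrees $\geqslant e$ the resulting complex consists alternately of the even and the odd part of $M_\n\otimes_k\Lambda$, with differential $d_h$. Hence
\[
 H(h;M)\cong\Tor_j^{Q/(h)}(k,M_\n)\oplus\Tor_{j+1}^{Q/(h)}(k,M_\n)\quad\mbox{for }j>e.
\]
Therefore $H(h;M)$ is a finite-dimensional $k$-vector space. It does not change if $M_\n$ is replaced by its completion, and
\begin{equation}\label{eq:test}
 \projdim_{Q/(h)}(M_\n)<\infty\quad\Longleftrightarrow\quad H(h;M)=0.
\end{equation}
\end{para}

\begin{para}\label{para:change}
We use two consequences of this description; the first is due to Avramov and Iyengar \cite{AI18}.
\begin{itemize}
 \item[(1)] If $h'-h\in\n\ann_P(M)$, then $H(h';M)\cong H(h;M)$. Indeed, the coefficients for $h$ and $h'$ can be chosen to be congruent modulo $\ann_P(M)$, and then $d_{h'}=d_h$.
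 \item[(2)] Adjoining variables which annihilate $M$ and do not occur in $h$ tensors $H(h;M)$ with an exterior algebra. So it does not affect the vanishing of $H(h;M)$.
\end{itemize}
\end{para}

\begin{para}\label{para:weight}
For a homogeneous element $m\in M$, define the \emph{weight} of $m\otimes\xi_{i_1}\cdots\xi_{i_p}$ to be
\[ \deg(m)+\sum_{j=1}^p\left(\deg(X_{i_j})-1\right). \]
The operator $\sum X_i\otimes\iota_i$ has weight $1$. If $h$ is homogeneous, we choose the $a_i$ homogeneous, and then $\sum a_i\otimes\varepsilon_i$ has weight $\deg(h)-1$.

In particular, $d_h$ has weight $1$ when $\deg(h)=2$. In this case the homology of $M\otimes_k\Lambda$ is a finitely generated graded $P$-module whose localization at $\n$ has finite length. It is therefore equal to $H(h;M)$, which is thus graded by weight.
\end{para}

\begin{para}\label{para:related}
Let $f_1,\ldots,f_c\in\n^2$ be a regular sequence of forms of degree $2$. Set $S=P/(f_1,\ldots,f_c)$, and $f_a=\sum a_if_i$ for $a\in k^c$. For an $S$-module $M$ we have
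\[ \V_S(M)=\{\,a\in k^c\smallsetminus\{0\}:H(f_a;M)\neq0\,\}\cup\{0\}. \]
If $a\neq0$, then $S$ has finite projective dimension over $P/(f_a)$. Hence $H(f_a;-)$ vanishes on the $S$-modules of finite projective dimension.

We say that two $S$-modules are \emph{related} if one can pass from one to the other by finitely many steps of the following two kinds:
\begin{itemize}
 \item shifting the grading;
 \item passing between two terms of a graded short exact sequence whose remaining term has finite projective dimension over $S$.
\end{itemize}
Suppose $M$ and $L$ are related. The exact sequence in homology shows that for each $a\neq0$,
\begin{equation}\label{eq:related}
 H(f_a;M)\cong H(f_a;L)\quad\mbox{up to a shift of weights.}
\end{equation}
\end{para}

The starting point of our constructions is the following result of \cite{Be07} and \cite{AI07}.

\begin{theorem}\label{theorem:modules}
Let $B=k[x_1,\ldots,x_c]/(x_1^2,\ldots,x_c^2)$, with the standard grading. For every closed cone $V\subseteq k^c$, there is a finitely generated graded $B$-module $N$ such that $\V_B(N)=V$.
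\end{theorem}

The grading is not stated in these references, but it follows from the construction in \cite{Be07}. One starts with $k$, and cuts down the variety of a module $M$ by the extension which represents a form of degree $t$ in the cohomology operators. Over $B$ all these operators have internal degree $-2$. So this extension is a graded exact sequence $0\to M(-2t)\to M'\to\Omega^{2t-1}M\to0$.

\section{Realization: Three additional equations}\label{sec:three}

This section is devoted to the proof of ($\dagger\dagger$).

\begin{theorem}\label{theorem:three}
Let $V\subseteq k^c$ be a closed cone. Then there is a standard graded $k$-algebra $A$, minimally defined by $c+3$ forms, such that $\V(A)=V\times k^3$.
\end{theorem}

The effect of the new equations is controlled by the next lemma, whose proof is postponed to the end of the section. We write $\mu(J)$ for the minimal number of generators of $J$.

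\begin{lemma}\label{lemma:key}
Let $S$ be as in {\rm\ref{para:related}}, and let $L$ be an $S$-module of finite length with $V:=\V_S(L)\neq0$. Then there is an integer $D$ with the following property. If $J\subseteq S$ is an ideal generated by forms of degree at least $D$, and $S/J$ is related to $L$, then
\[ \V(S/J)=V\times k^{\mu(J)}. \]
\end{lemma}

\begin{para}\label{para:setup}
Let $V\neq0$, and let $B$ and $N$ be as in Theorem~\ref{theorem:modules}. We first deform $B$ to a ring of dimension four. Take $P=k[x_1,\ldots,x_c,u_1,\ldots,u_4]$ with the standard grading, and set
\[ f_i=x_i^2+q_i\qquad(1\leqslant i\leqslant c), \]
where the $q_i$ are general quadrics in the ideal $(u)=(u_1,\ldots,u_4)$. Put $S=P/(f_1,\ldots,f_c)$ and $X=\Proj(S)\subseteq\mathbb{P}^{c+3}$.

The scheme $X$ does not meet the linear space $u=0$. At any point outside this space, the quadrics in $(u)$ have arbitrary $1$-jets. So the condition that the $f_i$ vanish at this point and have dependent differentials there has codimension $c+4$ in the space of choices. Since $c+4>c+3$, the scheme $X$ is a smooth threefold. Thus $S$ is a four-dimensional complete intersection with an isolated singularity, and hence a normal domain.

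By Grothendieck's theorem \cite[XI, 3.14]{SGA2}, a local complete intersection which is factorial in codimension $\leqslant3$ is factorial. So $S_\n$ is factorial, and every graded reflexive $S$-module of rank one is free. For a torsion-free $S$-module $M$ of rank $r$, we may therefore define an integer $c_1(M)$ by
\[ \left(\textstyle\bigwedge^rM\right)^{**}\cong S(c_1(M)). \]
This integer is additive on short exact sequences of torsion-free modules. If $r=1$, then $M\cong J(c_1(M))$, where $J$ is either $S$ or a homogeneous ideal of height at least two.

We regard $N$ as an $S$-module through $S/(u)=B$. By \ref{para:change}, we have $\V_S(N)=V$. Let $E$ be the direct sum of $S^2$ and the fourth syzygy of $N$ over $S$. Then $E$ is a maximal Cohen--Macaulay module of rank $r\geqslant2$. It is locally free away from $\n$, and it is related to $N$.
\end{para}

\begin{para}\label{para:general}
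We need the following standard fact. Suppose a vector bundle of rank $r$ on a variety is generated by a finite-dimensional space of sections. Then $p$ general sections from this space have rank $\min\{p,r\}$ outside a closed set of codimension at least $|r-p|+1$. This follows by counting dimensions, since the $r\times p$ matrices of non-maximal rank have codimension $|r-p|+1$.
\end{para}

\begin{proof}[Proof of Theorem~\ref{theorem:three}]
Assume first that $V\neq0$, and keep the notation of \ref{para:setup}. We construct a three-generated ideal of $S$ by the method of Bruns \cite{Br76}.

Choose $r-2$ general elements of $E$ of a large degree $t_0$. By \ref{para:general}, they give an exact sequence
\begin{equation}\label{eq:rank two}
 0\longrightarrow S(-t_0)^{r-2}\longrightarrow E\longrightarrow E'\longrightarrow0,
\end{equation}
where $E'_\p$ is free of rank two whenever $\height(\p)\leqslant2$. For the other primes, the depth lemma gives $\depth(E'_\p)\geqslant\height(\p)-1\geqslant2$. In particular, $E'$ is torsion-free. We now fix $E'$.

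Next choose three general elements of $\Hom_S(E',S)$ of a large degree $t$. Apply \ref{para:general} on the open subset of $X$ where $E'$ is locally free. It shows that the resulting map $E'\to S(t)^3$ is split injective at every prime of height at most one. So we obtain an exact sequence
\begin{equation}\label{eq:rank one}
 0\longrightarrow E'\longrightarrow S(t)^3\longrightarrow M\longrightarrow0.
\end{equation}
If $\height(\p)\leqslant1$, then $M_\p$ is free of rank one. If $\height(\p)\geqslant2$, then $E'_\p$ and $S_\p$ have depth at least two, so $\depth(M_\p)\geqslant1$. Therefore $M$ is torsion-free of rank one, and by \ref{para:setup},
\[ M\cong J\left(3t-c_1(E')\right), \]
where $J$ is generated by three forms of degree $2t-c_1(E')$. For large $t$, the ideal $J$ is proper and has height at least two.

The sequences \eqref{eq:rank two}, \eqref{eq:rank one} and $0\to J\to S\to S/J\to0$ show that $S/J$ is related to $N$. Since $V\neq0$, it follows that $S/J$ has infinite projective dimension over $S$. An ideal of height at least two with two generators would be generated by a regular sequence. Hence $\mu(J)=3$.

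Let $D$ be the integer which Lemma~\ref{lemma:key} attaches to $S$ and $L=N$. It does not depend on $t$, so we may assume that $2t-c_1(E')\geqslant D$. Then $A=S/J$ satisfies $\V(A)=V\times k^3$.

It remains to treat $V=0$. Take $A=B\otimes_kk[u,v]/(u,v)^2$. Let $h=\sum a_ix_i^2+g$ be nonzero, where $g$ is a quadric in $u,v$. The module $A$ is an extension of $B$ by two copies of $B$, all annihilated by $u$ and $v$. So if $a\neq0$, then \ref{para:change} gives $H(h;A)=0$. If $a=0$, then $(A\otimes_k\Lambda,d_h)$ is the tensor product of the Koszul complex of $B$ with a complex which lies in weights $0$ and $1$, with dimensions $4$ and $8$ respectively. Both factors have nonzero homology, and hence $H(h;A)\neq0$. Thus $\V(A)=0\times k^3$.
\end{proof}

Taking $c=2$ and $c=3$, we obtain the following.

\begin{corollary}\label{corollary:five}
\begin{itemize}
 \item[\rm(1)] Every finite union of hyperplanes of $k^5$ through a common three-dimensional subspace is the variety of a ring defined by five equations. In particular, the number of irreducible components of $\V(A)$ is not bounded in terms of the number of equations.
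 \item[\rm(2)] Let $Z$ be any closed subset of $\mathbb{P}^2$, with affine cone $V$. Then $V\times k^3$ is the variety of a ring defined by six equations. In particular, $\V(A)$ need not be equidimensional, and it can be an irreducible hypersurface of any degree.
\end{itemize}
\end{corollary}

We close the section with the postponed proof.

\begin{proof}[Proof of Lemma~\ref{lemma:key}]
The space $L\otimes_k\Lambda$ is finite-dimensional. Let $s$ be the difference between its largest and smallest weights, and choose
\[ D>\max\{2,\ s+1,\ \deg(X_1),\ldots,\deg(X_e)\}. \]
Let $J$ be as in the statement. Set $A=S/J=P/\fa$ and $m=\mu(J)$, and lift the minimal homogeneous generators of $J$ to forms $g_1,\ldots,g_m\in P$. By the choice of $D$, we have $\fa\subseteq\n^2$, and the classes of $f_1,\ldots,f_c,g_1,\ldots,g_m$ form a basis of $\fa/\n\fa$.

Fix $(a,b)\in k^c\times k^m$ with $a\neq0$, and set $h=f_a+\sum b_jg_j$. We claim that
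\begin{equation}\label{eq:claim}
 H(h;A)\cong H(f_a;L).
\end{equation}

Set $C=A\otimes_k\Lambda$, $d=d_{f_a}$ and $H=H(f_a;A)$. By \eqref{eq:related}, the space $H$ is isomorphic to $H(f_a;L)$, and any two of its weights differ by at most $s$. By \ref{para:weight}, we can write
\[ d_h=d+\delta, \]
where $d$ has weight $1$ and $\delta$ is a sum of operators of weight at least $D-1$.

Choose a decomposition $C=H\oplus U\oplus dU$ of weight-graded vector spaces, where $H$ is represented by cycles and $d$ maps $U$ isomorphically onto $dU$. Let $i:H\to C$ and $p:C\to H$ be the inclusion and the projection. Let $\sigma:C\to C$ be the inverse of $d$ on $dU$, and zero on $H\oplus U$. Then $\sigma$ has weight $-1$, and
\[ pi=1,\qquad 1-ip=d\sigma+\sigma d,\qquad \sigma^2=0,\qquad \sigma i=0,\qquad p\sigma=0. \]
All these maps extend to $\widehat C=\widehat A\otimes_k\Lambda$, which is the product of the weight spaces of $C$. The operator $\sigma\delta$ raises weights by at least $D-2\geqslant1$, so $1+\sigma\delta$ is invertible on $\widehat C$. In this situation, the perturbation lemma \cite{Cr04} states that $(\widehat C,d+\delta)$ is homotopy equivalent to $H$ equipped with the differential
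\[ p\,\delta\,(1+\sigma\delta)^{-1}\,i=\sum_{j\geqslant0}p\,\delta\,(-\sigma\delta)^j\,i. \]
This differential raises weights by at least $D-1>s$, and therefore it is zero. By \ref{para:twisted}, the homology of $(\widehat C,d+\delta)$ is $H(h;A)$. This proves \eqref{eq:claim}.

From \eqref{eq:test} and \eqref{eq:claim} we obtain
\[ \left(V\smallsetminus\{0\}\right)\times k^m\ \subseteq\ \V(A)\ \subseteq\ V\times k^m. \]
Since $V$ is a nonzero cone, the first set is dense in the last. As $\V(A)$ is closed, the lemma follows.
\end{proof}

\section{Realization: The Artinian case}\label{sec:artinian}

The rings of Section~\ref{sec:three} are in general not Cohen--Macaulay. We now realize every nonzero cone, with a larger linear factor, in two classes of Artinian rings close to complete intersections.

\begin{theorem}\label{theorem:gorenstein}
Let $V\subseteq k^c$ be a nonzero closed cone. Then there is an Artinian Gorenstein local $k$-algebra $G$ such that $\V(G)=V\times k^m$ for some $m$.
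\end{theorem}

\begin{proof}
Let $B$ and $N$ be as in Theorem~\ref{theorem:modules}, and set $N^*=\Hom_B(N,B)$. This is the Matlis dual of $N$. Over a hypersurface, a finitely generated module has finite projective dimension if and only if it has finite injective dimension. Hence $\V_B(N^*)=V$.

Set $B'=B\ltimes N$. Its canonical module is $\Hom_B(B',B)$, so by \cite{Re72} the ring $G=B'\ltimes\Hom_B(B',B)$ is Gorenstein. We can write
\[ G=G_{[0]}\oplus G_{[1]}\oplus G_{[2]},\qquad G_{[0]}=B,\quad G_{[1]}=(N\oplus N^*)(-l),\quad G_{[2]}=B(-2l), \]
where $G_{[i]}G_{[j]}\subseteq G_{[i+j]}$. We call $j$ the \emph{level} of $G_{[j]}$. We choose $l$ so large that the ideal $G_+=G_{[1]}\oplus G_{[2]}$ lies in positive degrees.

Choose minimal generators of the ideal $G_+$ which are homogeneous for both degree and level. They give a presentation
\[ G=P/\fa,\qquad P=k[x_1,\ldots,x_c,y_1,\ldots,y_q],\qquad\fa\subseteq\n^2. \]
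The ideal $\fa$ is graded by level. So it is minimally generated by $x_1^2,\ldots,x_c^2$ together with some elements $g_1,\ldots,g_m$ of positive level. These elements lie in $\n^2\cap(y)=\n(y)$.

Let $h=\sum a_ix_i^2+\sum b_jg_j$ with $a\neq0$. The filtration $G\supseteq G_+\supseteq G_{[2]}\supseteq0$ has the modules $G_{[j]}$ as its quotients, and these are annihilated by $(y)$. By \ref{para:change},
\[ H(h;G_{[j]})\neq0\quad\Longleftrightarrow\quad a\in\V_B(G_{[j]}). \]
Now $G_{[0]}$ and $G_{[2]}$ are free over $B$, while $\V_B(G_{[1]})=V$. Therefore
\begin{equation}\label{eq:gorenstein}
 H(h;G)\neq0\quad\Longleftrightarrow\quad a\in V.
\end{equation}
Since $\V(G)$ is closed and $V\neq0$, we conclude that $\V(G)=V\times k^m$.
\end{proof}

Linking $G$ by equations of high degree gives the second class.

\begin{corollary}\label{corollary:aci}
Let $V\subseteq k^c$ be a nonzero closed cone. Then there is an Artinian almost complete intersection $A$ such that $\V(A)=V\times k^m$ for some $m$.
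\end{corollary}

\begin{proof}
Keep the notation of the preceding proof, and set $S=P/(x_1^2,\ldots,x_c^2)$. Taking $b=0$ in \eqref{eq:gorenstein}, we get $\V_S(G)=V$.

For large $t$, the ring $G$ is a quotient of the Artinian complete intersection
\[ T=S/(y_1^t,\ldots,y_q^t). \]
Since $G$ and $T$ are Gorenstein, the ideal $\Hom_T(G,T)$ of $T$ is isomorphic to $G(-w)$, where $w$ is the socle degree of $T$ minus that of $G$. Let $g$ be a homogeneous generator of this ideal, and set $A=T/(g)$. We have an exact sequence
\[ 0\longrightarrow G(-w)\longrightarrow T\longrightarrow A\longrightarrow0, \]
and $T$ has finite projective dimension over $S$. So $A$ is related to $G$.

The degrees of $y_1^t,\ldots,y_q^t$ and $g$ tend to infinity with $t$. Hence, for large $t$, Lemma~\ref{lemma:key} with $L=G$ gives $\V(A)=V\times k^m$ for some $m$. The Artinian ring $A$ is defined by $c+q+1$ equations in $c+q$ variables. It is not a complete intersection, because $\V(A)\neq0$.
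\end{proof}

\section{Realization: The geometric case}\label{sec:geometric}

A smooth projective curve is \emph{projectively normal} if its homogeneous coordinate ring is a normal domain. Such a ring is a Cohen--Macaulay isolated singularity of dimension two. In this section we prove that these rings already realize all nonzero cones.

\begin{theorem}\label{theorem:curve}
Let $V\subseteq k^c$ be a nonzero closed cone. Then there is a smooth, nondegenerate, projectively normal curve $Y\subseteq\mathbb{P}^{c+3}$ whose coordinate ring $A$ satisfies
\[ \V(A)=V\times k^m\quad\mbox{for some }m. \]
Here $k^c$ is identified with the space of quadrics containing $Y$.
\end{theorem}

\begin{proof}
Let $S$, $X$, $N$, $E$ and $r$ be as in \ref{para:setup}. Choose $r-1$ general elements of $E$ of a large degree $t$. They give an exact sequence
\begin{equation}\label{eq:bourbaki}
 0\longrightarrow S(-t)^{r-1}\stackrel{\varphi}{\longrightarrow}E\longrightarrow M\longrightarrow0.
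\end{equation}
Let $Y\subseteq X$ be the subscheme defined locally by the maximal minors of $\varphi$.

For large $t$, the elements of $E$ of degree $t$ have arbitrary $1$-jets at each point $z\in X$. The condition that $\varphi$ has rank at most $r-3$ at $z$ has codimension $6$. The condition that it has rank $r-2$ has codimension $2$. In the latter case $Y$ is defined near $z$ by two equations, and dependence of their differentials imposes two more conditions. As $\dim(X)=3$, it follows that $Y$ is either empty or a smooth curve.

In particular, $M_\p$ is free of rank one if $\height(\p)\leqslant1$. For every other prime, \eqref{eq:bourbaki} gives $\depth(M_\p)\geqslant\height(\p)-1\geqslant1$. Thus $M$ is torsion-free of rank one, and by \ref{para:setup},
\[ M\cong J(w),\qquad w=c_1(E)+(r-1)t. \]
The generators of $E$ map to generators of $M$, and $r\geqslant2$. So the degrees of the generators of $J$ tend to infinity with $t$. Hence for large $t$ the ideal $J$ is proper of height at least two, and $A=S/J$ is related to $N$. Lemma~\ref{lemma:key} now gives $\V(A)=V\times k^{\mu(J)}$. Moreover, the defining ideal of $A$ contains no linear forms, and its quadrics are the linear combinations of $f_1,\ldots,f_c$.

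Since $\depth(J_\n)\geqslant3$, we have $\depth(A_\n)\geqslant2$. Also $\dim(A)\leqslant2$, so $A$ is Cohen--Macaulay of dimension two. Away from $\n$, the sequence \eqref{eq:bourbaki} is locally a free resolution of $J$. As $\height(J)\geqslant2$, the Hilbert--Burch theorem shows that $J$ is locally the ideal of maximal minors of $\varphi$. Therefore $\Proj(A)=Y$, which is thus nonempty. By Serre's criterion $A$ is normal, and since $A_0=k$, it is a domain.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we examine how far the numbers in Theorems~\ref{theorem:three} and \ref{theorem:curve} can be lowered. The first case of the following proposition is contained in the result of Pollitz \cite{Po21} quoted in the introduction. We give a short proof which covers both cases.

\begin{proposition}\label{proposition:small}
Let $(Q,\n)$ be a regular local ring with residue field $k$, and let $A=Q/\fa$ with $\fa\subseteq\n^2$. Suppose that $\projdim_Q(A)\leqslant3$ or $\mu(\fa)\leqslant3$. Then $\V(A)$ is either the whole of $\fa/\n\fa$ or is contained in a hyperplane.
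\end{proposition}

\begin{proof}
Suppose the class of $f\in\fa$ is not in $\V(A)$. Set $\overline Q=Q/(f)$ and $\overline\fa=\fa/(f)$. Then $\projdim_{\overline Q}(A)$ is finite, and we claim that it is at most two.

In the first case this follows from the Auslander--Buchsbaum formula. In the second case, $\overline\fa$ is generated by two elements, and we may assume that it is nonzero. By MacRae's theorem \cite{Ma65}, a nonzero ideal of a local ring which has a finite free resolution is of the form $z\mathfrak{b}$, where $z$ is a nonzerodivisor and $\mathfrak{b}$ is the unit ideal or has grade at least two. For $\overline\fa=z\mathfrak{b}$, the ideal $\mathfrak{b}\cong\overline\fa$ has at most two generators. So it is the unit ideal or is generated by a regular sequence of length two. This proves the claim.

Thus $\overline\fa$ is principal (possibly zero), or the minimal resolution of $A$ over $\overline Q$ is given by the Hilbert--Burch theorem. By lifting the generator, or the Hilbert--Burch matrix and its multiplier, we obtain a complex $F$ of free $Q$-modules such that $F/fF$ resolves $A$. By Nakayama's lemma, $F$ is a resolution of a ring $Q/\fa'$ on which $f$ is a nonzerodivisor, and $\fa=(f)+\fa'$.

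For every $g\in\fa'$, the element $f+g$ is a nonzerodivisor on both $Q$ and $Q/\fa'$. Hence $F/(f+g)F$ is a finite free resolution of $A$ over $Q/(f+g)$. It follows that $\V(A)$ lies in the image of $\fa'$ in $\fa/\n\fa$. This image is a proper subspace, since $\fa'\neq\fa$.
\end{proof}

\begin{corollary}\label{corollary:sharp}
Let $V\subseteq k^2$ be the union of two distinct lines through the origin. If $\V(A)=V\times k^m$, then $m\geqslant2$ and $A$ has codepth at least four. Consequently, the codimension $c+2$ in Theorem~{\rm\ref{theorem:curve}} cannot be lowered in general, and $k^3$ cannot be replaced by $k$ in Theorem~{\rm\ref{theorem:three}}.
\end{corollary}

\begin{proof}
The set $V\times k^m$ is a proper subset of $k^{m+2}$ which lies in no hyperplane. So the assertions follow from Proposition~\ref{proposition:small}.
\end{proof}

\end{document}
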